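\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Horofunctions of metabelian nilpotent groups]{Metabelian Nilpotent
Groups with \\ Countably Many Horofunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20F18, 53C23}

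\begin{abstract}
Let $G$ be a group with a finite generating set $S$. Bodart and Tashiro have
conjectured that the horofunction boundary of the Cayley graph is countable
exactly when $G$ is virtually abelian. We prove this for all metabelian
nilpotent groups, of any class and any rank, and for every $S$. We do not
need a formula for the word metric. Instead we follow the growth rate of a
horofunction as a geodesic turns a corner, and show that this rate must rise
but cannot jump upward.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $S$ be a finite symmetric generating set of a group $G$, with word
length $|\cdot|$. For $g\in G$ set
\[
h_g(x)=|gx|-|g|.
\]
The closure of $\{h_g\}$ under pointwise convergence is Gromov's
horofunction compactification \cite{Gr}. We denote the set of points added to
$G$ by $\partial(G,S)$. This space can change when $S$ changes, and it is
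natural to ask how much its size says about $G$ itself.

The smallest case is understood. An infinite group with finite boundary is
virtually cyclic, and conversely \cite{TY}, \cite{RY}, \cite{BRY}. For
abelian groups the boundary is countable, and is organized by the faces of
the convex hull of $S$ \cite{D}. Nilpotent groups have been studied by Walsh
\cite{W}, who found finite orbits in their boundaries, by Bader and
Finkelshtein \cite{BF}, and by Bodart and Tashiro \cite{BT}. The last two
authors showed that the boundary is uncountable for the three-dimensional
Heisenberg group with any generating set, and for the free nilpotent group
of rank $2$ and class $3$ with its standard generators. They conjectured
(Conjecture 1(a) of \cite{BT}) that $\partial(G,S)$ is countable if and only
if $G$ is virtually abelian. We prove:

\begin{mtheorem}\label{main}
Let $G$ be a finitely generated nilpotent group which is metabelian, or
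more generally has finite second derived subgroup. Let $S$ be any finite
symmetric generating set. If $G$ is virtually abelian then $\partial(G,S)$
is countable. Otherwise $\partial(G,S)$ has the cardinality of the continuum.
\end{mtheorem}

This includes all free metabelian nilpotent groups, and all groups
$\Z^d\rtimes\Z^r$ for unipotent actions. It does not settle the whole
conjecture. Section~\ref{sec8} indicates what is left.

In high class the word metric is not known up to a bounded error, so we
cannot hope to list the horofunctions. The Heisenberg group, with standard
generators $a,b$, shows what to look for instead. Starting from the end of
the geodesic $a^mb^k$, with $k\le m$, walk in the direction $a^{-1}$. The
word length then changes at the average rate $-1+2k/m$, which takes a
continuum of limiting values. In general we will not compute the
corresponding rate. We will show only that it is larger when $k$ is
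comparable to $m$ than when $k=0$, and that it has no upward jumps in
between.

In Section~\ref{sec1} we replace the word metric by a finitely generated
monoid. In Section~\ref{sec2} we show that a countable boundary restricts
the faces of this monoid, and in Section~\ref{sec3} that we may divide out
a face. In Section~\ref{sec4} these two facts are used to find a suitable
corner. Section~\ref{sec5} explains how to make prescribed corrections to a
word cheaply. Upward jumps are excluded in Sections~\ref{sec6}
and~\ref{sec7}, and the proof is completed in Section~\ref{sec8}.

\section{Systems and their slopes}\label{sec1}

We will need to take quotients which are no longer Cayley graphs, and so we
work in the following setting.

\begin{definition}
A {\em system} consists of a finitely generated nilpotent group $\La$, a
finite set $T\subseteq\La$ of {\em letters}, and a central letter $o$, such
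that, with $P$ the monoid generated by $T$:
\begin{itemize}
\item[1)] for each $g\in\La$ there is a $k\in\Z$ with $go^k\in P$;
\item[2)] some non-zero homomorphism $\varphi:\La\to\R$ is non-negative
on $T$.
\end{itemize}
The {\em defect} of $g$ is $D(g)=\min\{k\in\Z: go^k\in P\}$.
\end{definition}

By 1), any $\varphi$ as in 2) has $\varphi(o)>0$, and
$D(g)\ge-\varphi(g)/\varphi(o)$. So $D$ is finite. It is subadditive, and
$D\le0$ on $P$. Multiplying $g$ by $x$ on either side changes $D(g)$ by at
most a constant times the word length of $x$.

The {\em Cayley system} of $(G,S)$ has $\La=G\times\Z$,
$T=(S\cup\{e\})\times\{1\}$ and $o=(e,1)$. For it $D(g,r)=|g|-r$.

\begin{definition}
Let $x\in\La$, and let $\{g_n\}$ be a sequence in $\La$ for which
$f(R)=\lim_n\bigl(D(g_nx^R)-D(g_n)\bigr)$ exists for every integer
$R\ge0$. We call $\limsup_{R\to\infty}f(R)/R$ a {\em slope} of the system.
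The numbers obtained in the same way from $D(x^Rg_n)$ are also called
slopes.
\end{definition}

Thus replacing $\La$ by its opposite group does not change the set of
slopes.

\begin{lemma}\label{count}
If $\partial(G,S)$ is countable, then the Cayley system has countably many
slopes, and the sets $g^{-1}P$ for $g\in P$ have countably many pointwise
limits.
\end{lemma}

\begin{proof}
Multiplying $(g,r)$ by $(x,k)^R$ on the right changes its defect by
$h_g(x^R)-kR$. Multiplying on the left changes it by
$h_{g^{-1}}(x^{-R})-kR$. This gives the first assertion. Also
\begin{equation}\label{translate}
(g,r)^{-1}P=\{(x,k): h_g(x)\le k+r-|g|\}.
\end{equation}
A limit of such sets with $r\ge|g|$ is either $\La$, or is determined by an
integer and a point of the compactification.
\end{proof}

\section{Cartan faces}\label{sec2}

We call $T'\subseteq T$ a {\em face} if every word in $T$ whose product lies
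in the group $\langle T'\rangle$ uses only letters of $T'$. (Words in $T$
never contain inverses.) If $T'$ is a face, and a homomorphism
$\langle T'\rangle\to\R$ is non-negative on $T'$, then the letters on which
it vanishes again form a face. Support functionals are used in this way to
control geodesics in section~8 of \cite{R} for $\Z^d$, and in \cite{W} for
nilpotent groups.

Let $\mathcal C$ be the Cartan group, that is, the simply connected free
nilpotent Lie group of rank $2$ and class $3$. Its abelianization is $\R^2$.

\begin{definition}
A face $T'$ is a {\em Cartan face} if there is a homomorphism
$\rho:\langle T'\rangle\to\mathcal C$ for which the images in $\R^2$ of the
letters in $T''=\{t\in T':\rho(t)\ne e\}$ span $\R^2$ and lie in an open
half-plane bounded by a line through $0$. A system is {\em small} if it has
countably many slopes and no Cartan face.
\end{definition}

The next proof adapts the idea, from \cite{BT}, that straight lines in
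different directions in the Cartan group give different boundary points.

\begin{proposition}\label{small}
If $\partial(G,S)$ is countable then the Cayley system is small.
\end{proposition}

\begin{proof}
By Lemma~\ref{count} we need only exclude a Cartan face $T'$. Choose linear
coordinates $(\tau,y)$ on $\R^2$ so that the image $(\tau_t,y_t)$ of each
$t\in T''$ has $\tau_t>0$. Let $\theta$ lie strictly between the least and
greatest of the ratios $y_t/\tau_t$, and set $\eta=y-\theta\tau$. Then the
numbers $\eta_t$ take both signs.

The pairs $(f,\eta)$, with $f$ a real polynomial of degree at most $2$, form
a nilpotent group of class $3$ under
$(f,\eta)(f',\eta')=(f+f'(\cdot+\eta),\eta+\eta')$. Since $\mathcal C$ is
free, it has a homomorphism to this group which sends $\rho(t)$ to a pair
$(f_t,\eta_t)$ with $f_t(\xi)=\tau_t\xi^2+O(|\xi|+1)$. For a word
$t_1\cdots t_N$ in $T''$ put $\xi_i=\eta_{t_1}+\dots+\eta_{t_i}$. Then
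\[
Q=\sum_i f_{t_i}(\xi_{i-1})
\]
depends only on the image of the word in $\mathcal C$.

For each $n$ take a word of length $n$ in $T''$ with
$|\xi_n|\le\max|\eta_t|$. Among the finitely many words in $T''$ with the
same image in $\R^2$, call those with least $Q$ minimizers. We claim that
all minimizers satisfy $|\xi_i|\le K$, with $K$ independent of $n$. Indeed,
if adjacent letters $t,t'$ start at height $\xi$, then interchanging them
lowers $Q$ by
\[
2\xi(\tau_{t'}\eta_t-\tau_t\eta_{t'})+O(1).
\]
Where a large maximum of the $\xi_i$ is first attained we have
$\eta_t>0\ge\eta_{t'}$, and this quantity is positive. The same argument
applies to a very negative minimum.

Let $g_n$ be the product of a minimizer, and let $P_\theta$ be a
subsequential limit of $g_n^{-1}P$. Set
$\Sigma=\{u\in P:u^{-1}\in P_\theta\}$. If $u\in\Sigma$, then $u$ is the
product of a terminal segment of a word for some $g_n$. Since $T'$ is a
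face, this word uses only letters of $T'$, and on deleting those outside
$T''$ we get a minimizer. Thus $u\in\langle T'\rangle$ and
$|y(u)-\theta\tau(u)|\le2K$. On the other hand, terminal segments of the
chosen minimizers show that $\tau$ is unbounded on $\Sigma$. Hence
$P_\theta$ determines $\theta$, which contradicts Lemma~\ref{count}.
\end{proof}

\section{Dividing out letters}\label{sec3}

Let $U\subseteq T$, and suppose that some non-zero homomorphism
$\La\to\R$ is non-negative on $T$ and vanishes on $U$. Let $N_1$ be the
normal closure of $U$, and let $N/N_1$ be the (finite) torsion subgroup of
$\La/N_1$. The images of $T$ and $o$ make $\bar\La=\La/N$ into a system,
which we call the {\em quotient by $U$}. We allow $U$ to be empty.

\begin{proposition}\label{quot}
If a system is small, then so is its quotient by $U$.
\end{proposition}

\begin{proof}
The preimage in $T$ of a Cartan face is a Cartan face. So it is enough to
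show that each slope of the quotient is a slope of the given system. We
first show that there is a constant $C$ such that
\begin{equation}\label{thick}
\text{for each finite $F\subseteq N$ there is a $p\in N$ with $D\le C$ on $pF$.}
\end{equation}
Since $N/N_1$ is finite, we may replace $N$ by $N_1$. This group is
generated by finitely many conjugates $u_1,\dots,u_m$ of elements of $U$,
and $D(u_i^k)$ is bounded above for $k\ge0$. Let $\{N_j\}$ be its lower
central series. We construct sets $E_j\subseteq N_1$, on each of which $D$
is bounded above, such that $E_jN_{j+1}$ contains a left translate of every
finite subset of $N_1$.

Take $E_1=\{u_1^{k_1}\cdots u_m^{k_m}:k_i\ge0\}$. The group
$N_{j+1}/N_{j+2}$ is central in $N_1/N_{j+2}$, and is generated by finitely
many commutators $c=uyu^{-1}y^{-1}$, with $u$ one of the $u_i$ and
$y\in N_j$. For $0\le k\le K$ we have
\[
u^kyu^{K-k}\equiv c^k\,yu^K \pmod{N_{j+2}}.
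\]
Let $E'$ consist of the products, in a fixed order, of one such element for
each $c$. Then $D$ is bounded above on $E'$, and for each finite
$F'\subseteq N_{j+1}$ there is a $q\in N_1$ with
$qF'\subseteq E'N_{j+2}$. If $pF\subseteq F'E_j$ then
$qpF\subseteq E'E_jN_{j+2}$. So we can take $E_{j+1}=E'E_j$. This proves
\eqref{thick}.

Now let $F\subseteq\La$ be finite. Each $g\in F$ can be written as $y_gg'$
with $y_g\in N$ and $D(g')\le\bar D(\bar g)$. On applying \eqref{thick} to
the elements $y_g$ we obtain a $p\in N$ with
\[
\bar D(\bar g)\le D(pg)\le\bar D(\bar g)+C\qquad(g\in F).
\]
Use this for $F=\{g_nx^R:0\le R\le n\}$, and pass to a subsequence. The
function $f$ defining a slope of the quotient is reproduced up to an error
at most $C$. Left multiplication is treated by using the opposite group.
\end{proof}

\section{The choice of an edge}\label{sec4}

From now on $\La$ is torsion-free and metabelian. Let $\g$ be its real
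Malcev Lie algebra, with lower central series
$\g=\g_1\supseteq\g_2\supseteq\cdots$. Set $V=\g/\g_2$, and let
$\pi:\La\to V$ be the natural map. By means of $\log$ we identify the kernel
$\La_2$ of $\pi$ with a lattice in the abelian ideal $\g_2$, and we often
write it additively. The bracket makes $V$ act on $\g_2$ by commuting
nilpotent operators, and
\[
gyg^{-1}=e^{\pi(g)}y\qquad(g\in\La,\ y\in\La_2).
\]
For elements named $a$ and $b$ we always write $A=\log a$ and $B=\log b$,
and we let $X$ and $Y$ be the operators by which $\pi(a)$ and $\pi(b)$ act.
For $c\in\g_2$, differentiation in $\ell$ shows that
\begin{equation}\label{exp}
\exp(\ell(A+c))=\Bigl(\int_0^\ell e^{\tau X}c\,d\tau\Bigr)\cdot\exp(\ell A).
\end{equation}

\begin{definition}\label{flex}
Let $\pi(a)\ne0$. We call $(\La,a)$ {\em flexible} if $[A,\g]+\g_3=\g_2$,
and $V$ has a basis represented by vectors $v$ with
$[v,[v,A]]\in X\g_2+\g_4$.
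\end{definition}

Let $\cK$ be the cone in $V$ generated by $\pi(T)$. It spans $V$. When
$\cK$ is pointed we call its one-dimensional faces {\em rays} and its
two-dimensional faces {\em edges}. A letter lies on a ray, or in an edge, if
its image is a non-zero vector there. The edges through any given ray span
$V$. It follows that a non-zero alternating form on $V$ is non-zero on some
edge. If $\La$ is not abelian then $\dim V\ge3$, since $o$ is central and
$\pi(o)\ne0$. So edges are then proper faces.

We call a system {\em strict} if some homomorphism to $\R$ is positive on
$T\setminus\{e\}$.

\begin{lemma}\label{edge}
Let $\beta$ be one of the two rays of an edge of a small strict system.
There are a letter $b$ on $\beta$, and a letter $s$ in the edge but not on
$\beta$, such that the Lie algebra $\h$ generated by their logarithms has
$\dim\h_3/\h_4\le1$.
\end{lemma}

\begin{proof}
The letters whose images belong to the edge form a face. Inside it choose a
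face $T'$ which is minimal subject to containing a letter on $\beta$ and a
letter in the edge not on $\beta$. Let $\cK'$ be the cone generated by $T'$
in the real abelianization of $\langle T'\rangle$. It is pointed, and the
letters on $\beta$ generate a non-zero proper face of it. Through a ray of
that face there passes an edge of $\cK'$ not contained in that face. By
minimality this edge is all of $\cK'$. Thus the Malcev algebra $\h$ of
$\langle T'\rangle$ is generated by $\log b$ and $\log s$, for letters $b,s$
as in the statement. If $\dim\h_3/\h_4=2$, then $\h/\h_4$ is the Lie algebra
of $\mathcal C$, and $T'$ is a Cartan face.
\end{proof}

\begin{proposition}\label{choice}
Let $G$ be as in the Main Theorem. Suppose that $G$ is not virtually abelian
and that $\partial(G,S)$ is countable. Then there is a system having
countably many slopes, with $\La$ torsion-free and metabelian and $\cK$
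pointed, for which we can find:
\begin{itemize}
\item[a)] letters $a,b$ on the two rays of an edge;
\item[b)] a linear functional $\lambda$ on $\g$, vanishing on $A$, $B$ and
$\g_3$, with $\lambda([A,B])=1$, and with $\lambda(\log t)\le0$ for every
letter $t\in\La_2$;
\item[c)] an $x\in\La$ with $\pi(x)=-\kappa\pi(a)$ for a positive integer
$\kappa$, such that $w=[B,\log x]$ satisfies $Yw=p(X)w$ for a polynomial $p$
with $p(0)=0$.
\end{itemize}
These can be chosen so that one of the following holds.
\begin{itemize}
\item[(I)] $(\La,a)$ is flexible.
\item[(II)] $p'(0)=0$, and $(\langle a,s\rangle,a)$ is flexible for some
letter $s$ in the edge which is not on the ray of $a$.
\end{itemize}
\end{proposition}

\begin{proof}
By Propositions~\ref{small} and~\ref{quot}, the Cayley system modulo torsion
is small, strict, torsion-free, metabelian and non-abelian. Among all
systems with these properties choose one for which $\dim\g$ is least.

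\smallskip
{\em Case 1: $[A,\g]+\g_3=\g_2$ for every letter $a$ on a ray.}
The only possible letter in $\La_2$ is $e$, so b) can be arranged for any
edge with $[A,B]\notin\g_3$. If $\g_3=0$, take such an edge and
$x=a^{-1}$. Then (I) holds.

Suppose that $\g_3\ne0$. Since the rays span $V$, one of them acts
non-trivially from $\g_2/\g_3$ to $\g_3/\g_4$. By the hypothesis of this
case, it then belongs to an edge for which
\begin{equation}\label{generic}
X[A,B]\notin\g_4 .
\end{equation}
If there is any edge satisfying \eqref{generic} and also $Y[A,B]\in\g_4$, we
choose such an edge, and call it degenerate.

Take $b$, $s'$ and $\h$ from Lemma~\ref{edge}, applied at the second ray of
the chosen edge. Once a letter $a$ on the first ray has been fixed, choose
$x\in\langle b,s'\rangle$ with $\pi(x)=-\kappa\pi(a)$. Then
$\h_2=\R[X,Y]w$ and $Xw\notin\g_4$. Since $\dim\h_3/\h_4\le1$, we get
$\h_3=X\h_2+\h_4$. By nilpotence $\h_3=X\h_2$, and $\h_2=\R[X]w$. This
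gives c).

If the edge is degenerate then $Yw\in\g_4$, so that $p'(0)=0$. In this event
take $a$ and $s$ from Lemma~\ref{edge} applied at the first ray. The algebra
which they generate also satisfies $\h_3=X\h_2$, and (II) holds.

If there is no degenerate edge, then for every edge the vectors $X[A,B]$ and
$Y[A,B]$ are both zero or both non-zero modulo $\g_4$. By Lemma~\ref{edge}
they are linearly dependent modulo $\g_4$. So $Y[A,B]\in X\g_2+\g_4$ for
every edge. The edges through the ray of $a$ span $V$, and (I) holds.

\smallskip
{\em Case 2: $[A,\g]+\g_3\ne\g_2$ for a letter $a$ on some ray $\alpha$.}
Let $T_\alpha$ be the set of letters on $\alpha$. The quotient by $T_\alpha$
is small and strict, and so by minimality it is abelian. Therefore
$\log T_\alpha$ spans
\[
E=(\R A+\g_2)/([A,\g]+\g_3).
\]
Here $\dim E\ge2$, and $\log T_\alpha$ generates a pointed cone in $E$. Let
$U\subseteq T_\alpha$ consist of the letters in a facet of that cone, and
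form the quotient by $U$. It is small. Its cone is the image of $\cK$ in
$\bar V=V/\R\pi(a)$, and so is pointed. The space $\bar\g_2/\bar\g_3$ is $E$
modulo the span of the facet, and so is a line. The non-trivial letters in
$\bar\La_2$ come from $T_\alpha$, and so they lie in a closed half of that
line.

The bracket gives a non-zero alternating form $\omega$ on $\bar V$. If
$\omega$ is non-zero on a plane $\Pi$, then
$\bar V=\Pi\oplus\Pi^\perp$, and by the Jacobi identity $\Pi^\perp$ maps
$\bar\g_2$ into $\bar\g_4$. Thus $\bar\g_3/\bar\g_4$ is spanned by triple
brackets from $\Pi$. Take for $\Pi$ the image of the span of an edge of the
strict system. Lemma~\ref{edge} shows that $\dim\bar\g_3/\bar\g_4\le1$.

Now work in the quotient, dropping the bars, and choose new letters $a,b$ on
the rays of an edge on which $\omega\ne0$. By the last paragraph we can name
them so that $\g_3=X\g_2+\g_4$. Then $\g_3=X\g_2$ and $\g_2=\R[X][A,B]$. So
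c) and (I) hold with $x=a^{-1}$. Passing to the opposite group changes the
sign of the bracket but not the logarithms of the letters. After doing so if
necessary, we have b).
\end{proof}

\section{Corrections along a run}\label{sec5}

In this section $a$ is any element of $\La$ with $\pi(a)\ne0$. Fix a finite
symmetric generating set of $\La$. Let $\cost(g)$ be the least number of
generators needed to write $g$ as a product of generators and non-negative
powers of $a$, the powers being free of charge. If $a$ is a letter then
$D\le C\cost$.

Let $\nu$ be the class of $\La$. Fix a norm on $\g$, and let $O_p$ be the
unit ball of $\g_p$. For $K,R,L\ge1$ set
\[
\cZ(K,L)=\sum_{j\ge0,\ p\ge2}K^{p}L^{j}X^jO_p,\qquad
\cB(R,L)=\sum_{j\ge0,\ p\ge2}R^{p-1}L^{j+1}X^jO_p .
\]
These are finite Minkowski sums. We will use the following facts without
comment. Under sums, the first parameter at most adds. It grows by at most a
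constant factor if we change $L$ by a bounded factor, or apply $e^{\tau X}$
with $\tau=O(L)$, or apply $e^v$ for a bounded $v\in V$. Finally,
$\cZ(K,L)\subseteq\cB(1,L)$ once $L\ge K^\nu$.

\begin{lemma}\label{fine}
There is a $C$ such that for all large integers $L$, all $K\ge1$ and all
$y\in\La_2\cap\cZ(K,L)$ we have $\cost(ya^L)\le CK$.
\end{lemma}

\begin{proof}
Suppose that $y=\sum e^{\tau_iX}y_i$, with $y_i\in\La_2$ and integers
$\tau_i\in[0,L]$. By inserting $y_i$ into $a^L$ at position $\tau_i$, we see
that $\cost(ya^L)$ is at most the sum of the word lengths of the $y_i$. We
recall that an element of $\La_2\cap\sum K^pO_p$ has word length $O(K)$
\cite{Gu}.

Let $h=\lfloor L/\nu\rfloor$. By inverting a Vandermonde matrix we can write
$y=\sum_{i=0}^\nu e^{ihX}c_i$ with $c_i\in\sum(CK)^pO_p$. Round each $c_i$
to $\La_2$. At cost $O(K)$ we are left with an element of
$\La_2\cap\cZ(C,L)$.

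We remove this element in $\nu$ steps of bounded cost, allowing $C$ to grow.
Suppose that $y\in\La_2\cap X^j\g_2\cap\cZ(C,L)$. Modulo $X^{j+1}\g_2$ it
has size $O(L^j)$. The group $(e^X-1)^j\La_2$ has finite index in
$\La_2\cap X^j\g_2$. So after subtracting a bounded element of the latter
group we have
\[
y\equiv\sum_lk_lX^je_l\pmod{X^{j+1}\g_2},
\]
where $\{e_l\}$ is a basis of $\La_2$ and the $k_l$ are integers of size
$O(L^j)$. Expansion in base $h$ writes each $k_l$ as a sum of boundedly many
numbers $\pm h_1\cdots h_j$ with $1\le h_i\le h$. The element
$\prod_i(e^{h_iX}-1)e_l$ is congruent to $h_1\cdots h_jX^je_l$, and is a sum
of $2^j$ terms $\pm e^{\tau X}e_l$ with $0\le\tau\le L$. Subtracting these
elements puts $y$ into $X^{j+1}\g_2$.
\end{proof}

To gain a further factor of $L$ we must leave the line of $a$ for a long
time. The argument is the familiar one of needle variations from control
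theory. Flexibility is what allows it to move in every direction.

\begin{proposition}\label{control}
Let $(\La,a)$ be flexible. There is a $C$ such that for every $R\ge1$, every
integer $L\ge L_0(R)$ and every $y\in\La_2\cap\cB(R,L)$ we have
$\cost(ya^L)\le CR$.
\end{proposition}

\begin{proof}
Choose subspaces $E_{j,p}\subseteq X^j\g_p$ which map isomorphically onto
\[
(X^j\g_p+X^{j+1}\g_2)/(X^j\g_{p+1}+X^{j+1}\g_2).
\]
Then $\g_2=\bigoplus E_{j,p}$. Let $\delta_{R,L}$ be the linear map which
divides $E_{j,p}$ by $R^{p-1}L^{j+1}$. For $c\in\g_p$, let $(X^jc)_{j,p}$
denote the component of $X^jc$ in $E_{j,p}$. It is the limit of
$\delta_{R,L}(R^{p-1}L^{j+1}X^jc)$ as first $L\to\infty$ and then
$R\to\infty$. Set
\[
\Phi_\tau(v)=\sum_{j\ge0,\ k\ge1}\frac{\tau^j}{j!\,k!}
\bigl(X^j(\operatorname{ad}v)^kA\bigr)_{j,k+1}.
\]

We claim that $0$ is interior to the convex hull of the $\Phi_\tau(v)$, for
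$0<\tau<1$ and $v\in\g$. Consider the multilinear maps
\[
(v_1,\dots,v_k)\longmapsto\bigl(X^j[v_1,[\dots,[v_k,A]\dots]]\bigr)_{j,k+1}.
\]
They factor through $V$. They are symmetric, because
$[[v_{k-1},v_k],A]\in X\g_2$ and $V$ acts commutatively. By the first
condition of Definition~\ref{flex} their values span $\g_2$. By the second
condition they vanish when two arguments equal the same basis vector. So
$\Phi_\tau$ is affine in each coordinate of $v$ separately. A non-negative
polynomial with that property is constant, and $\Phi_\tau(0)=0$. Hence a
linear functional which is non-negative on all the $\Phi_\tau(v)$ vanishes
on them, and by polarization it is zero. This proves the claim.

Finitely many points $\Phi_{\tau_i}(v_i)$ already have $0$ in the interior
of their convex hull. We may take the $\tau_i$ distinct and the $v_i$
rational. Multiplying all the $v_i$ by an integer applies an invertible
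linear map to these points, and so we may take $v_i=\log\gamma_i$ with
$\gamma_i\in\La$. On some ball $\|z\|\le r$ in $\g_2$ there are positive
affine functions $\theta_i$ with $\sum\theta_i(z)\Phi_{\tau_i}(v_i)=z$. Fix
$\e>0$ so small that, on this ball, the intervals
$I_i(z)=[\tau_i,\tau_i+\e\theta_i(z)]$ are disjoint subsets of $(0,1)$ and
\[
\Bigl\|\sum_i\int_{I_i(z)}\Phi_\tau(v_i)\,d\tau-\e z\Bigr\|\le\e r/4 .
\]

Let $R$ be an integer. Follow the path $\exp(\tau A)$ for $0\le\tau\le L$,
inserting $\gamma_i^R$ at the left end of the interval $L\cdot I_i(z)$ and
$\gamma_i^{-R}$ at its right end. By \eqref{exp} the product is $F(z)a^L$,
where
\[
F(z)=\sum_i\int_{L\cdot I_i(z)}e^{\tau X}\bigl(\Ad(\gamma_i^R)A-A\bigr)\,d\tau.
\]
For $R\ge R_0$ and $L\ge L_0(R)$ we thus have
$\|\delta_{R,L}F(z)-\e z\|\le\e r/2$. By Brouwer's theorem the image of
$\delta_{R,L}F$ contains the ball of radius $\e r/2$. Rounding the insertion
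times to integers changes $F(z)$ by an element of $\cZ(K_R,L)$, where $K_R$
depends only on $R$. So whenever $\|\delta_{R,L}y\|\le\e r/2$ there is a
$y_1\in\La_2$ with
\begin{equation}\label{round}
\cost(y_1a^L)\le CR,\qquad y-y_1\in\cZ(K_R,L).
\end{equation}

Now let $y\in\La_2\cap\cB(R,L)$, and divide $a^L$ into three nearly equal
runs. On the first use \eqref{round}, with $R$ replaced by a sufficiently
large fixed multiple of $\lceil R\rceil$. The image under $\delta_{R_0,L}$
of what remains tends to $0$ as $L\to\infty$, and this is still so after
conjugation to the start of the second run. So there we can use
\eqref{round} with $R=R_0$. The remainder now lies in $\cZ(C,L)$, with $C$
independent of $R$. On the third run we remove it by Lemma~\ref{fine}.
\end{proof}

\section{The slopes beyond a corner}\label{sec6}

Fix data as in Proposition~\ref{choice}. The constants $C$ and $c>0$ below
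depend only on these data, while $K_R$ may depend also on $R$. The integer
$n$ is always taken large in terms of all the other parameters. For
$0\le t\le1$ set
\[
m=\lfloor(1+t)n\rfloor,\qquad k=\lfloor tn\rfloor,\qquad g_n(t)=a^mb^k .
\]
We write $m',k'$ for the integers belonging to $t'$.

Let $\psi$ be a linear functional which is non-negative on $\cK$ and
vanishes there exactly on our edge. It vanishes on $a$, $b$ and $x$. Thus
$D(g_n(t))=0$ and $0\le D(g_n(t)x^R)\le CR$. Take limits in $n$ along a
fixed non-principal ultrafilter, and put
\[
f_t(R)=\lim_nD(g_n(t)x^R),\qquad \sigma(t)=\limsup_{R\to\infty}f_t(R)/R .
\]
Each $\sigma(t)$ is a slope.

Let $d=D(g_n(t)x^R)$, and let $t_1t_2\cdots$ be a word in $T$ for
$g_n(t)x^Ro^d$. By applying $\psi$ we see that at most $Cd$ of its letters
have $\psi(t_i)>0$. For these set $\xi_i=\eta_i=0$. For the others write
$\pi(t_i)=\xi_i\pi(a)+\eta_i\pi(b)$, so that $\xi_i,\eta_i\ge0$. Then
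\[
\sum\xi_i=m-\kappa R+O(d),\qquad\sum\eta_i=k+O(d).
\]

\begin{lemma}\label{area}
With $I=\sum_{i<j}\eta_i\xi_j$ we have $\kappa Rk+I\le C(d+1)n$. In
particular $\sigma(1)>0$.
\end{lemma}

\begin{proof}
We compute $\lambda\circ\log$ of the product in two ways, by the
Campbell--Hausdorff formula. From the expression $a^mb^kx^Ro^d$ we get
$\frac12(m+\kappa R)k+O(n)$. From the word we get
\[
\sum_i\lambda(\log t_i)+\tfrac12\sum_{i<j}\lambda([\log t_i,\log t_j]).
\]
Since $\cK$ is pointed, only $O(n)$ letters lie outside $\La_2$. So by
condition b) the first sum is at most $Cn$. The pairs containing a letter
with $\psi>0$ contribute $O(dn)$ to the second. The other pairs contribute
\[
\tfrac12\sum_{i<j}(\xi_i\eta_j-\eta_i\xi_j)
\le\tfrac12\sum\xi_i\sum\eta_j-I=\tfrac12(m-\kappa R)k-I+O(dn).
\]
Comparison gives the inequality. For $t=1$ it shows that $d\ge cR-1$.
\end{proof}

We next record the effect of moving $x^R$ past a power of $b$. Set
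\[
w_R=B-\Ad(x^R)B=\sum_{i\ge0}\frac{R^{i+1}(-\kappa X)^i}{(i+1)!}\,w .
\]
From \eqref{exp}, used for $b$, we obtain
\begin{equation}\label{comm}
b^kx^R=\Bigl(\int_0^ke^{\tau Y}w_R\,d\tau\Bigr)\cdot x^Rb^k .
\end{equation}
The integrand lies in $\R[X]w$, on which $Y$ acts as $p(X)$.

\begin{proposition}\label{caseI}
Assume {\rm (I)}. Then $\sigma(0)=0$, and for each $\e>0$ there is a
$\Delta>0$ such that $\sigma(t')\le\sigma(t)+\e$ whenever
$0<t'-t\le\Delta$.
\end{proposition}

\begin{proof}
We have $a^nx^R=ya^{n-\kappa R}$ with $y\in\La_2\cap\cZ(K_R,n)$. By
Proposition~\ref{control}, $f_0$ is bounded. So $\sigma(0)=0$.

Let $0<t'-t\le\Delta$. By \eqref{comm},
\begin{equation}\label{step}
g_n(t')x^R=a^{m'-m}\cdot y\cdot g_n(t)x^R\cdot b^{k'-k},\qquad
y=e^{mX}\int_k^{k'}e^{\tau Y}w_R\,d\tau .
\end{equation}
Here $y\in\La_2$. Since $p(0)=0$,
\begin{equation}\label{size}
y\in C\Delta R\sum_jn^{j+1}X^jO_2+\cZ(K_R,n).
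\end{equation}
We will absorb $y$ into a short piece of the word $t_1t_2\cdots$ considered
above.

Call a letter {\em null} if it is in $\La_2$, and {\em stray} if it is
neither null nor on the ray of $a$. The {\em duration} of a subword is the
sum of the $\xi_i$ over its letters on the ray of $a$. Consider the longest
prefix over which $\sum\xi_i\le n/2$. Over the rest of the word
$\sum\xi_i\ge n/4$. Since $I\le CRn$ by Lemma~\ref{area}, the prefix has at
most $CR$ stray letters, and so its duration is at least $n/3$. Each initial
segment $q$ of the prefix therefore satisfies
\begin{equation}\label{position}
\pi(q)=\tau\pi(a)+v,\qquad0\le\tau\le n,\quad\|v\|\le CR .
\end{equation}

We first gather the null letters of the prefix. A null letter $z$ which
follows $q$ contributes the left factor $e^{\pi(q)}z$ to the product. By
Carath\'eodory's theorem for cones, the sum of these factors is a
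non-negative combination of at most $\dim\g_2$ of them. Round the
coefficients down to integers. We get a new word in $T$, whose prefix has
its null letters in at most $\dim\g_2$ blocks. The two products differ by a
left factor in $\La_2\cap\cZ(K_R,n)$. We add this factor to $y$, which
preserves \eqref{size}.

Fix a large integer $N$. Choose $N$ disjoint subwords of the new prefix,
each of duration between $n/4N$ and $n/N$. At least half of them have no
null letters, and one of these, say $u$, has only $r\le CR/N$ stray letters.
Let $\ell$ be its duration, and set $L=\lfloor\ell\rfloor$. Move the stray
letters of $u$ to the right, and let $g$ be their product. A letter $t_i$ on
the ray of $a$ is thereby conjugated to $\exp(\xi_i(A+c_i))$, where
\[
c_i\in\sum_{p\ge2}(C(r+1))^{p-1}O_p .
\]
Indeed, by telescoping, $c_i$ is a sum of at most $r+1$ terms $e^vc$ with
$c\in\g_2$ bounded and $\|v\|\le Cr$. By \eqref{exp},
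$u=y'\exp(\ell A)g$ with $y'\in\cB(C(r+1),L)$. Since $\pi(ug^{-1}a^{-L})$ is
bounded, we can rewrite this as
\[
u=y_u\,g_0\,a^L\,g,\qquad y_u\in\La_2\cap\cB(C(r+1),L),
\]
with $g_0$ in a fixed finite subset of $\La$.

Let $q$ be the part of the word before $u$. Multiplying the word on the left
by $y$ amounts to multiplying $u$ on the left by $\tilde y=e^{-\pi(q)}y$. By
\eqref{size} and \eqref{position},
\[
\tilde y\in C_N\Delta\,\cB(R,L)+\cB(1,L),
\]
with $C_N$ depending on $N$. Choose $\Delta$ so that
$C_N\Delta\le N^{-\nu}$. Then $\tilde y\in\cB(R/N+2,L)$. We apply
Proposition~\ref{control} to $g_0^{-1}(\tilde y+y_u)g_0$, and find that
$D(\tilde yu)\le C(R/N+1)$, with $C$ independent of $N$. The rest of the
word has defect at most $0$. So by \eqref{step},
\[
f_{t'}(R)\le f_t(R)+C(R/N+1).
\]
Thus $\sigma(t')\le\sigma(t)+C/N$.
\end{proof}

\section{The degenerate edge}\label{sec7}

In case (II) we may be unable to modify the inside of a given word. But now
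the integral in \eqref{comm} is essentially a function of the product $Rk$,
and what is left over can be corrected at the two ends.

Let $H=\langle a,s\rangle$. Write $\cB_H$ for the sets $\cB$ of the flexible
pair $(H,a)$, and write $\cZ_a$ and $\cZ_b$ for the sets $\cZ$ of $(\La,a)$
and $(\La,b)$. Set
\[
\cN(K)=\cZ_a(K,n)+\cZ_b(K,n)+\cB_H(K,n).
\]

\begin{lemma}\label{ends}
Let $\delta>0$ and $K\ge1$. For large $n$, each $y\in\La_2\cap\cN(K)$ is a
sum $y_a+y_b$ of elements of $\La_2$ such that
\[
D(a^{j}y_aa^{-i})\le C_\delta K,\qquad D(b^{-i}y_bb^{j})\le C_\delta K
\]
for all integers $i,j\in[0,2n]$ with $j-i\ge\delta n$.
\end{lemma}

\begin{proof}
Round the $\cZ_b$-part of $y$ to an element $y_b\in\La_2$, and the
$\cB_H$-part to an element $y_H\in H_2$. The remainder $y_1$ lies in
$\La_2\cap\cZ_a(CK,n)$. Let $y_a=y_1+y_H$. With
$l=\lfloor(i+j)/2\rfloor$ we have
\[
a^jy_aa^{-i}=(e^{jX}y_1)a^{j-l}\cdot(e^{lX}y_H)a^{l-i},\qquad
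b^{-i}y_bb^j=(e^{-iY}y_b)b^{j-i}.
\]
Apply Lemma~\ref{fine} for $a$ and for $b$, and Proposition~\ref{control}
for $(H,a)$.
\end{proof}

\begin{proposition}\label{caseII}
Assume {\rm (II)}. For $0<t\le t'\le1$ we have $\sigma(t)\le Ct$ and
$\sigma(t')\le(t'/t)\sigma(t)$.
\end{proposition}

\begin{proof}
By \eqref{comm} we have $a^mb^kx^R=a^{m-\kappa R}\,y(k,R)\,b^k$, where
\[
y(k,R)=e^{\kappa RX}\int_0^ke^{\tau p(X)}w_R\,d\tau+(a^{\kappa R}x^R)\in\La_2 .
\]
Write $\log x=-\kappa(A+c_0)$ with $c_0\in\g_2$. By \eqref{exp} the last
summand is $-\int_0^{\kappa R}e^{\tau X}c_0\,d\tau$, which for large $n$
lies in $\cZ_a(CR^{1/2},n)$. Since $p(X)$ is divisible by $X^2$, the first
summand is
\[
Rk\,w+O(R^2n)\,Xw+O(Rn^2)\,X^2w+\sum_{j\ge2}o(n^j)\,X^jw
\]
as $n\to\infty$ with $R$ fixed. The terms with $X^2$ or a higher power lie
in $\cZ_a(CR^{1/2},n)$.

Let $w_H=[A,\log s]$. Now $w$ is a non-zero multiple of $[A,B]$ modulo
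$Y\g_2$, and $w_H$ is a non-zero multiple of $[A,B]$ modulo $X\g_2$. So
\begin{equation}\label{split}
w=\mu w_H+Xc_1+Yc_2
\end{equation}
for some $\mu\in\R$ and $c_1,c_2\in\g_2$. For large $n$ we have
$O(R^2n)Xw_H\in\cB_H(1,n)$. Since $Xc_1+Yc_2\in\g_3$, the rest of the term
$O(R^2n)Xw$ lies in $\cZ_a(CR^{2/3},n)$. Thus
\begin{equation}\label{linear}
y(k,R)\in Rk\,w+\cN(CR^{2/3}).
\end{equation}

By \eqref{split} and \eqref{linear} we can write $y(k,R)=y_H+y$, where
$y_H\in H_2$ is within bounded distance of $\mu Rk\,w_H$, and
$y\in\La_2\cap\cN(CR^{2/3})$. Note that $y_H\in\cB_H(C(tR+1),n)$. Split $y$
by Lemma~\ref{ends}, and let $l=\lfloor n/2\rfloor$. Then
\[
g_n(t)x^R=(a^{m-\kappa R}y_Ha^{-l})\,(a^ly_a)\,(y_bb^k).
\]
By Proposition~\ref{control} the first factor has defect at most $C(tR+1)$.
For fixed $t>0$ the other two have defect $O(R^{2/3})$. Hence
$\sigma(t)\le Ct$.

Now let $t<t'$, and set $R'=\lceil Rt'/t\rceil$. Then $Rk'-R'k=O(n)$. By
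\eqref{split} and \eqref{linear}, the difference $y(k',R)-y(k,R')$ lies in
$\cN(O(R^{2/3}))$, with a constant depending on $t$ and $t'$. Split it as
$y_a+y_b$ by Lemma~\ref{ends}. Then
\[
g_n(t')x^R=\bigl(a^{m'-\kappa R}\,y_a\,a^{-(m-\kappa R')}\bigr)\cdot
g_n(t)x^{R'}\cdot\bigl(b^{-k}y_bb^{k'}\bigr).
\]
The lemma applies with $\delta=(t'-t)/2$, and gives
$f_{t'}(R)\le f_t(R')+O(R^{2/3})$. Divide by $R$ and let $R\to\infty$.
\end{proof}

\section{Proof of the Main Theorem, and some questions}\label{sec8}

Suppose first that $G$ is not virtually abelian but that $\partial(G,S)$ is
countable. Take the system of Proposition~\ref{choice}, and the function
$\sigma$ of Section~\ref{sec6}. In case (II) redefine $\sigma(0)$ to be $0$.
Proposition~\ref{caseII} then gives $\sigma(t')\le\sigma(t)+C(t'-t)$ for
$0\le t\le t'\le1$. So in both cases $\sigma$ satisfies the conclusions of
Proposition~\ref{caseI}. By Lemma~\ref{area}, $\sigma(1)>0$.

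Let $0<s<\sigma(1)$, and let $t_0=\sup\{t:\sigma(t)\le s\}$. Since $\sigma$
has no upward jumps, $\sigma(t_0)\le s$, and so $t_0<1$. If $\sigma(t_0)<s$,
then $\sigma\le s$ slightly to the right of $t_0$, which is impossible.
Hence $\sigma(t_0)=s$ and $t_0>0$. Thus every number in $(0,\sigma(1))$ is a
slope, which contradicts Proposition~\ref{choice}. So $\partial(G,S)$ is
uncountable. The compactification is compact and metrizable, and differs
from the boundary by a countable set. Therefore $\partial(G,S)$ has the
cardinality of the continuum.

The converse is a routine consequence of semilinearity. Let $G$ be virtually
abelian, and let $\Z^d$ be a normal subgroup of finite index in
$G\times\Z$. The words in $T$ whose product lies in a given coset $\Z^dr$
are recognized by a finite automaton. So $P\cap\Z^dr=P_rr$ for a rational
subset $P_r$ of $\Z^d$. Such a set is semilinear \cite{ES}, and hence is a
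finite Boolean combination of half-spaces and cosets of subgroups of finite
index \cite{GS}. The translates of a half-space defined by an integer linear
inequality have only two further limits, and a coset of a subgroup of finite
index has finitely many translates. So the left translates of $P$ have
countable closure. By \eqref{translate} with $r=|g|$, each horofunction is
determined by a point of this closure. This completes the proof of Main
Theorem~\ref{main}. \qed

\medskip
Sections~\ref{sec1}--\ref{sec3} apply to all nilpotent groups. Beyond them
we have relied on $\g_2$ being abelian. Without that, formula \eqref{exp}
acquires further terms, which can have a fixed sign, and then the convexity
argument of Proposition~\ref{control} does not apply.

\begin{question}
Does the Cayley system of every nilpotent group which is not virtually
abelian have either a Cartan face or uncountably many slopes?
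\end{question}

A finite extension causes a different difficulty. The proof of
Proposition~\ref{small} interchanges adjacent letters at no cost, whereas in
a virtually nilpotent group each change of direction may lengthen the word
\cite{B}. Our argument therefore leaves the conjecture open for such
extensions, and it says nothing about groups of intermediate growth.

\end{document}
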